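\documentclass[fleqn,reqno,11pt]{article}
\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\title{A short existence proof for Robin problems\\ with natural growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Della Pietra, di Blasio and Riey for problems whose model is
\[
\begin{cases}
-\Delta u=\sigma_0|\nabla u|^2+\lambda f(x)&\text{in }\Omega,\\
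\frac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Omega,
\end{cases}
\]
where $f\in M^{N/2}(\Omega)$, $\beta>0$, and $\sigma_0\lambda$ lies below the first Dirichlet eigenvalue with weight $f$. A partition of unity replaces the concentration-compactness analysis, and one test function gives directly the strong convergence of the approximate solutions. The countability assumption on the singular set of $f$ is not needed.
\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

This note deals with elliptic equations having quadratic growth in the gradient, under a Robin boundary condition. The model case is
\begin{equation}\label{model}
\begin{cases}
-\Delta u=\sigma_0|\nabla u|^2+\lambda f(x)&\text{in }\Omega,\\
\frac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\ge3$, is a bounded, connected, Lipschitz open set, $\sigma_0,\beta>0$ and $\lambda\ge0$. The datum $f\ge0$, $f\not\equiv0$, lies in the Marcinkiewicz space $M^{N/2}(\Omega)=L^{N/2,\infty}(\Omega)$, and is extended by zero outside $\Omega$.

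For the Dirichlet problem we refer to \cite{bmp84,bmp88} for bounded solutions, and to \cite{adp,ap,fm00,fm14} for unbounded ones. The admissible size of the datum is measured by the weighted eigenvalue
\begin{equation}\label{eig}
\lambda_{1,f}(U)=\inf\left\{\int_U|\nabla\psi|^2dx\colon\psi\in H^1_0(U),\ \int_Uf\psi^2dx=1\right\},
\end{equation}
where $U\subset\R^N$ is a bounded open set and $\inf\emptyset=+\infty$.

The Robin problem was solved by Della Pietra, di Blasio and Riey \cite[Theorem 4.2]{ddr}. For a class of Leray--Lions operators, they found a solution with $e^{\sigma_0|u|}\in H^1(\Omega)$ whenever
\[
\lambda<\frac{\lambda_{1,f}(\Omega)}{\sigma_0},
\]
provided that the closure of the singular set $\Sigma_f$ of $f$ (see Section \ref{sec:lsc}) is at most countable and does not meet $\de\Omega$. Their proof, the only one we know, has two main parts. The a priori estimate rests on the convergence of the weighted Robin eigenvalues to $\lambda_{1,f}(\Omega)$, which is derived from a concentration-compactness lemma in the style of \cite{lions,smets}. The passage to the limit follows the method of \cite{bbm,fm00,fm14}, also used in \cite{ap}: one estimates the approximate solutions $u_n$ on $\{|u_n|>k\}$, proves strong convergence of their truncations at each height $k$, and lets $k\to\infty$.

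We prove the same result (Theorem \ref{main}), asking of $\Sigma_f$ only that it does not meet $\de\Omega$. Each of the two parts is replaced by a short computation.

For the a priori estimate, it suffices that the form $\int_\Omega|\nabla v|^2dx-\lambda_{1,f}(\Omega)\int_\Omega fv^2dx$ is weakly lower semicontinuous on $H^1(\Omega)$. To see this we cover $\overline\Omega$ by small boundary balls and by $\Omega$ itself. The definition \eqref{eig} then takes care of all the interior singularities at once, so no defect measures and no Robin eigenvalues appear.

For the passage to the limit, we test the equation essentially with $\Phi(u_n-u)$, where $\Phi'=1+\sigma_0|\Phi|$ and $\Phi(0)=0$. The quadratic term cancels exactly. What is left tends to zero by the Cauchy--Schwarz inequality and dominated convergence, because
\[
\sigma_0|\Phi(u_n-u)|\le e^{\sigma_0|u_n|}\,e^{\sigma_0|u|}
\]
and the two factors are precisely those controlled by the a priori estimate. No splitting into level sets and no double limit are required.

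Several ideas come from earlier work. The energy inequality \eqref{energy}, and the observation that its logarithmic boundary term dominates any quadratic one, are from \cite{ddr}. So is the use of an extension and of small balls near $\de\Omega$. Quadratic partitions of unity are the IMS localization device of Schr\"odinger theory (see \cite{simon}). For the Hardy weight with Dirichlet conditions, the semicontinuity was proved by Montefusco \cite{montefusco} through concentration-compactness. Exponential functions of $u_n-u$ are the classical test functions of Boccardo, Murat and Puel \cite{bmp84,bmp88} for \emph{uniformly bounded} sequences. Our point is that, with the exact exponent $\sigma_0$, their method works without a uniform bound.

Section \ref{sec:prel} collects the classical tools, Section \ref{sec:lsc} contains the semicontinuity result, and Section \ref{sec:ex} contains the existence theorem and two examples. The proof of the theorem uses no result of \cite{ddr}.

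\section{Preliminaries}\label{sec:prel}

\subsection{Functional setting}

We use the following standard facts on $H^1(\Omega)$ (see \cite{necas}). There is a bounded linear extension operator into $H^1(\R^N)$, and the embedding into $L^2(\Omega)$ is compact. The trace operator is compact into $L^2(\de\Omega)$, is bounded into $L^{\frac{2(N-1)}{N-2}}(\de\Omega)$, and has kernel $H^1_0(\Omega)$. An equivalent norm on $H^1(\Omega)$ is given by
\[
\|v\|^2=\int_\Omega|\nabla v|^2dx+\int_{\de\Omega}v^2d\sigma.
\]
The Sobolev embedding into the Lorentz space $L^{\frac{2N}{N-2},2}$ (see \cite{alv}) and H\"older's inequality give
\begin{equation}\label{hardy}
\int_\Omega fv^2dx\le C\|v\|^2\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
For $k\ge0$ we write $T_k(t)=\max\{-k,\min\{k,t\}\}$.

To solve problems with a bounded right-hand side, we need the following case of the surjectivity theorem for pseudomonotone operators \cite[Chap.~2, Th\'eor\`eme 2.7]{jll}.

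\begin{prop}\label{surj}
Let $V$ be a separable Hilbert space. Let $A\colon V\to V'$ be continuous and bounded on bounded sets, with $\langle Av,v\rangle/\|v\|\to+\infty$ as $\|v\|\to\infty$. Suppose that $v_j\rightharpoonup v$ and $\limsup_j\langle Av_j,v_j-v\rangle\le0$ together imply $v_j\to v$. Then $A$ is onto.
\end{prop}

\subsection{A classical convergence lemma}

Let $a\colon\Omega\times\R\times\R^N\to\R^N$ be a Carath\'eodory function such that, for a.e.\ $x$ and all $s,\xi,\xi'$,
\begin{gather}
a(x,s,\xi)\cdot\xi\ge|\xi|^2,\qquad|a(x,s,\xi)|\le a_0|\xi|+a_1,\label{a1}\\
\big(a(x,s,\xi)-a(x,s,\xi')\big)\cdot(\xi-\xi')>0\quad\text{if }\xi\ne\xi',\label{a2}
\end{gather}
with constants $a_0,a_1>0$. The next lemma goes back to Browder (see \cite[Lemma 5]{bmp88}). We include its usual proof.

\begin{lemma}\label{splus}
If $v_n\rightharpoonup v$ in $H^1(\Omega)$ and
\[
\limsup_{n\to\infty}\int_\Omega a(x,v_n,\nabla v_n)\cdot\nabla(v_n-v)\,dx\le0,
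\]
then $v_n\to v$ strongly in $H^1(\Omega)$.
\end{lemma}

\begin{proof}
We are free to pass to subsequences, so let $v_n\to v$ a.e. Then $a(x,v_n,\nabla v)$ converges strongly in $L^2$, and hence the nonnegative functions
\[
D_n=\big(a(x,v_n,\nabla v_n)-a(x,v_n,\nabla v)\big)\cdot\nabla(v_n-v)
\]
tend to zero in $L^1(\Omega)$. We may assume that $D_n\to0$ a.e.\ and $D_n\le g\in L^1(\Omega)$. By \eqref{a1} and Young's inequality,
\[
|\nabla v_n|^2\le2g+C(1+|\nabla v|^2).
\]
Thus $\nabla v_n(x)$ is bounded for a.e.\ $x$. Since $D_n(x)\to0$, by \eqref{a2} its only cluster point is $\nabla v(x)$. Dominated convergence concludes the proof.
\end{proof}

\section{A semicontinuity property of the weighted energy}\label{sec:lsc}

Following \cite{smets,ddr}, the singular set of $f$ is
\[
\Sigma_f=\Big\{x\in\overline\Omega\colon\lim_{r\to0^+}\lambda_{1,f}(B_r(x))<+\infty\Big\}.
\]
Our only assumption on it is
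\begin{equation}\label{Hf}
\Sigma_f\cap\de\Omega=\emptyset.
\end{equation}
Note that $\lambda_{1,f}(\Omega)$ is finite, since $f\not\equiv0$.

\begin{prop}\label{lsc}
If \eqref{Hf} holds, then the quadratic form
\[
Q[v]=\int_\Omega|\nabla v|^2dx-\lambda_{1,f}(\Omega)\int_\Omega fv^2dx
\]
is sequentially weakly lower semicontinuous on $H^1(\Omega)$.
\end{prop}

\begin{proof}
Let $w_n\rightharpoonup0$ in $H^1(\Omega)$. By \eqref{hardy}, $Q$ is continuous, so $Q[v+w_n]=Q[v]+Q[w_n]+o(1)$ for every $v$. It is therefore enough to show that $\liminf_nQ[w_n]\ge0$. We extend $w_n$ so that $w_n\rightharpoonup0$ in $H^1(\R^N)$.

Fix $\eps>0$. By \eqref{Hf}, $\de\Omega$ is covered by balls $U_1,\dots,U_m$ with $\lambda_{1,f}(\Omega)\le\eps\lambda_{1,f}(U_i)$. Together with $U_0=\Omega$, they cover $\overline\Omega$. Take $\eta_i\in C_0^\infty(U_i)$ such that $\eta=(\sum_{i=0}^m\eta_i^2)^{1/2}\ge1$ on $\overline\Omega$. The Lipschitz functions $\chi_i=\eta_i/\max\{1,\eta\}$ satisfy $\sum_i\chi_i^2\le1$ in $\R^N$, with equality in $\Omega$. Applying \eqref{eig} to $\chi_iw_n\in H^1_0(U_i)$ and summing over $i$, we get
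\begin{align*}
\lambda_{1,f}(\Omega)\int_\Omega fw_n^2dx&\le\int_\Omega|\nabla(\chi_0w_n)|^2dx+\eps\sum_{i=1}^m\int_{U_i}|\nabla(\chi_iw_n)|^2dx\\
&\le\int_\Omega|\nabla w_n|^2dx+\eps\int_{\R^N}|\nabla w_n|^2dx+o(1),
\end{align*}
because $w_n\nabla\chi_i\to0$ in $L^2(\R^N)$ by Rellich's theorem. Hence
\[
\liminf_{n\to\infty}Q[w_n]\ge-\eps\sup_n\int_{\R^N}|\nabla w_n|^2dx,
\]
and $\eps$ is arbitrary.
\end{proof}

\section{Existence for Robin problems with natural growth}\label{sec:ex}

Consider the problem
\begin{equation}\label{pb}
\begin{cases}
-\operatorname{div}a(x,u,\nabla u)=H(x,u,\nabla u)&\text{in }\Omega,\\
a(x,u,\nabla u)\cdot\nu+\beta u=0&\text{on }\de\Omega,
\end{cases}
\end{equation}
where $H\colon\Omega\times\R\times\R^N\to\R$ is a Carath\'eodory function with
\begin{equation}\label{H}
|H(x,s,\xi)|\le\sigma_0|\xi|^2+\lambda f(x)\qquad\text{for a.e.\ }x\text{ and all }s,\xi.
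\end{equation}
A weak solution is a function $u\in H^1(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega a(x,u,\nabla u)\cdot\nabla\varphi\,dx+\beta\int_{\de\Omega}u\varphi\,d\sigma=\int_\Omega H(x,u,\nabla u)\varphi\,dx
\end{equation}
for all $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$.

\begin{theorem}\label{main}
Let $f\in M^{N/2}(\Omega)$, $f\ge0$, $f\not\equiv0$, satisfy \eqref{Hf}, and let $\beta>0$. Assume \eqref{a1}, \eqref{a2} and \eqref{H}, with
\[
0\le\lambda<\frac{\lambda_{1,f}(\Omega)}{\sigma_0}.
\]
Then \eqref{pb} has a weak solution $u\in H^1(\Omega)$ such that $e^{\sigma_0|u|}\in H^1(\Omega)$.
\end{theorem}

\begin{proof}
We may assume $\sigma_0=1$. Indeed, the change of unknown $u\mapsto\sigma_0u$ replaces $a$ and $H$ by $\sigma_0a(x,s/\sigma_0,\xi/\sigma_0)$ and $\sigma_0H(x,s/\sigma_0,\xi/\sigma_0)$, which satisfy the hypotheses with $(1,\sigma_0\lambda,\sigma_0a_1)$ in place of $(\sigma_0,\lambda,a_1)$. We shall use the $C^1$ function
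\[
\Phi(t)=(e^{|t|}-1)\operatorname{sgn}t,\qquad\Phi'(t)=e^{|t|}=1+|\Phi(t)|.
\]

\medskip
\noindent\textit{Step 1: approximate solutions.}
Let $H_n(x,s,\xi)=T_{(n-|s|)^+}\big(H(x,s,\xi)\big)$. This is a Carath\'eodory function with $|H_n|\le\min\{n,|H|\}$, and it vanishes for $|s|\ge n$. Define $A_n\colon H^1(\Omega)\to H^1(\Omega)'$ by
\[
\langle A_nv,\varphi\rangle=\int_\Omega a(x,v,\nabla v)\cdot\nabla\varphi\,dx+\beta\int_{\de\Omega}v\varphi\,d\sigma-\int_\Omega H_n(x,v,\nabla v)\varphi\,dx.
\]
It is continuous and bounded on bounded sets, and $\langle A_nv,v\rangle\ge\min\{1,\beta\}\|v\|^2-Cn\|v\|$. If $v_j\rightharpoonup v$, the last two integrals in $\langle A_nv_j,v_j-v\rangle$ tend to zero by compactness, so Lemma \ref{splus} gives the remaining hypothesis of Proposition \ref{surj}. Hence there is $u_n\in H^1(\Omega)$ with
\begin{equation}\label{app}
\langle A_nu_n,\varphi\rangle=0\qquad\text{for all }\varphi\in H^1(\Omega).
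\end{equation}
The choice $\varphi=u_n-T_n(u_n)$ gives $\min\{1,\beta\}\|\varphi\|^2\le0$. Therefore $|u_n|\le n$, and the test functions used below belong to $H^1(\Omega)\cap L^\infty(\Omega)$.

\medskip
\noindent\textit{Step 2: a priori estimate.}
We claim that $Z_n=e^{|u_n|}$ is bounded in $H^1(\Omega)$. Take $\varphi=\Phi(2u_n)$ in \eqref{app}. Since $\nabla\varphi=2Z_n^2\nabla u_n$, $|\varphi|=Z_n^2-1$ and $Z_n|\nabla u_n|=|\nabla Z_n|$, assumptions \eqref{a1} and \eqref{H} give
\begin{equation}\label{energy}
\int_\Omega|\nabla Z_n|^2dx+\beta\int_{\de\Omega}(Z_n^2-1)\log Z_n\,d\sigma\le\lambda m_n^2,\qquad m_n=\Big(\int_\Omega fZ_n^2dx\Big)^{1/2}.
\end{equation}
For each $\gamma>0$, the function $\gamma t^2-\beta(t^2-1)\log t$ is bounded above on $[1,\infty)$. Hence
\begin{equation}\label{gamma}
\int_\Omega|\nabla Z_n|^2dx+\gamma\int_{\de\Omega}Z_n^2d\sigma\le\lambda m_n^2+C_\gamma,
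\end{equation}
with $C_\gamma$ independent of $n$, and it suffices to bound $m_n$.

Suppose that $m_n\to\infty$ along a subsequence, and set $z_n=Z_n/m_n$, so that $\int_\Omega fz_n^2dx=1$. By \eqref{gamma}, $z_n$ is bounded in $H^1(\Omega)$, and we may assume $z_n\rightharpoonup z$. Again by \eqref{gamma}, $\gamma\int_{\de\Omega}z^2d\sigma\le\lambda$ for every $\gamma>0$, so $z\in H^1_0(\Omega)$. Now \eqref{eig}, Proposition \ref{lsc} and \eqref{gamma} give
\begin{equation}\label{contr}
0\le Q[z]\le\liminf_{n\to\infty}Q[z_n]\le\lambda-\lambda_{1,f}(\Omega)<0.
\end{equation}
This contradiction proves the claim.

Since $|u_n|\le Z_n$ and $|\nabla u_n|\le|\nabla Z_n|$, along a subsequence $u_n$ converges to some $u$ weakly in $H^1(\Omega)$, a.e.\ in $\Omega$ and a.e.\ on $\de\Omega$. The function $Z=e^{|u|}$ is the a.e.\ limit of $Z_n$, so it belongs to $H^1(\Omega)$. As $|u|=\log Z$ and $\log$ is Lipschitz on $[1,\infty)$, we have $Z|\nabla u|=|\nabla Z|$, and $Z=e^{|u|}$ holds for the traces too.

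\medskip
\noindent\textit{Step 3: strong convergence.}
Write $F_n=a(x,u_n,\nabla u_n)$ and take
\[
\varphi_n=\Phi\big(u_n-T_n(u)\big)
\]
in \eqref{app}. (Here $T_n$ serves only to make $\varphi_n$ admissible.) From $\Phi'=1+|\Phi|$ and $|H_n(x,u_n,\nabla u_n)|\le F_n\cdot\nabla u_n+\lambda f$ we obtain
\[
\int_\Omega F_n\cdot\nabla\big(u_n-T_n(u)\big)(1+|\varphi_n|)\,dx+\beta\int_{\de\Omega}u_n\varphi_n\,d\sigma\le\int_\Omega(F_n\cdot\nabla u_n+\lambda f)|\varphi_n|\,dx.
\]
The integral of $F_n\cdot\nabla u_n\,|\varphi_n|$ appears on both sides and cancels. Since $|\nabla T_n(u)|\le|\nabla u|$, this leaves
\begin{equation}\label{key}
\int_\Omega F_n\cdot\nabla\big(u_n-T_n(u)\big)dx\le\int_\Omega\big(|F_n||\nabla u|+\lambda f\big)|\varphi_n|\,dx+\beta\int_{\de\Omega}|u_n||\varphi_n|\,d\sigma.
\end{equation}
Now write $|\varphi_n|=\theta_nZ_nZ$. Then $0\le\theta_n\le1$, and $\theta_n\to0$ a.e.\ in $\Omega$ and on $\de\Omega$. By the Cauchy--Schwarz inequality, the right-hand side of \eqref{key} is at most
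\begin{multline*}
\|Z_nF_n\|_{L^2(\Omega)}\|\theta_n\nabla Z\|_{L^2(\Omega)}+\lambda m_n\|\theta_n\sqrt f\,Z\|_{L^2(\Omega)}\\
+\beta\|Z_n\log Z_n\|_{L^2(\de\Omega)}\|\theta_nZ\|_{L^2(\de\Omega)}.
\end{multline*}
In each product the first factor is bounded by Step 2: indeed $Z_n|F_n|\le a_0|\nabla Z_n|+a_1Z_n$, and the traces of $Z_n$ are bounded in $L^q(\de\Omega)$ for $q=\frac{2(N-1)}{N-2}>2$. The second factor tends to zero by dominated convergence, since $Z\in H^1(\Omega)$ and \eqref{hardy} holds. Moreover, $F_n$ is bounded in $L^2$ and $\nabla T_n(u)\to\nabla u$ in $L^2$. Thus \eqref{key} yields
\[
\limsup_{n\to\infty}\int_\Omega F_n\cdot\nabla(u_n-u)\,dx\le0,
\]
and $u_n\to u$ strongly in $H^1(\Omega)$ by Lemma \ref{splus}.

Along a further subsequence, $\nabla u_n\to\nabla u$ a.e.\ and $|\nabla u_n|\le h\in L^2(\Omega)$. By dominated convergence, $F_n\to a(x,u,\nabla u)$ in $L^2$ and $H_n(x,u_n,\nabla u_n)\to H(x,u,\nabla u)$ in $L^1$. Letting $n\to\infty$ in \eqref{app}, with $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$ fixed, we obtain \eqref{weak}.
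\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{ddr} it is assumed that $\overline{\Sigma_f}$ is at most countable and that $\overline{\Sigma_f}\cap\de\Omega=\emptyset$. The second condition implies \eqref{Hf}, and all the other hypotheses coincide with ours. Hence Theorem \ref{main} contains that result.
\end{remark}

We end with two examples on the role of \eqref{Hf}.

\begin{example}[A dense singular set]
Let $\{x_k\}_{k\ge1}\subset\Omega$ be dense in $\Omega$, and let
\[
f(x)=\sum_{k\ge1}\frac{2^{-k}}{|x-x_k|^2},\qquad x\in\Omega.
\]
The series converges in $M^{N/2}(\Omega)$, which is a Banach space under an equivalent norm. The best Hardy constant in any ball centered at the pole is $c_N=\frac{(N-2)^2}{4}$, so $\lambda_{1,f}(B_r(x_k))\le2^kc_N$ for small $r$. Hence $\overline{\Sigma_f}=\overline\Omega$, and both conditions of \cite{ddr} fail.

On the other hand, near a point $x\in\de\Omega$ the first $K$ terms of the series are bounded. The Poincar\'e and Hardy inequalities then give, for small $r$,
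\[
\frac1{\lambda_{1,f}(B_r(x))}\le C_Kr^2+\frac{2^{-K}}{c_N}.
\]
Letting $r\to0$ and then $K\to\infty$, we find that $x\notin\Sigma_f$. So Theorem \ref{main} applies.
\end{example}

\begin{example}[Assumption \eqref{Hf} cannot be omitted]
As in \cite[Remark 3.5]{ddr}, take $\Omega=B_1\cap\{x_N>0\}$ and $f=|x|^{-2}$. Then $\lambda_{1,f}(\Omega)=N^2/4$, the Hardy constant of a half-space with the pole on its boundary. Let $u$ solve \eqref{model} with $\sigma_0=1$ and $e^{|u|}\in H^1(\Omega)$, so that in particular $u\in L^{N-1}(\de\Omega)$. For $\psi\in C_0^\infty(B_1)$, the test function $\psi^2$ and Young's inequality give
\[
\lambda\int_\Omega f\psi^2dx\le\int_\Omega|\nabla\psi|^2dx+\beta\int_{\de\Omega}u\psi^2d\sigma.
\]
Apply this to $k^{(N-2)/2}\psi(kx)$, with $\psi$ radial and $k\to\infty$. The two volume integrals are half of the corresponding integrals of $\psi$ over $B_1$. By H\"older's inequality, the boundary term is at most $C\|u\|_{L^{N-1}(\de\Omega\cap B_{1/k})}$, which tends to zero. Optimizing in $\psi$ gives $\lambda\le c_N$. Thus the conclusion of Theorem \ref{main} fails for $\frac{(N-2)^2}4<\lambda<\frac{N^2}4$.
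\end{example}

\end{document}
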